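\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\wg}{\wedge}
\newcommand{\wtl}{\widetilde}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[thm]{\normalfont{\textit{Remark}}}
\numberwithin{equation}{section}

\begin{document}
\title{Almost Hermitian surfaces with pointwise constant Gauduchon holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen-Nie classified compact Hermitian surfaces with pointwise constant holomorphic sectional curvature for a Gauduchon connection $\na^t$, and asked what happens without integrability. We show that their classification then fails, already near the Fubini-Study structure. For infinitely many $t$, including $1\pm\sqrt2$ and $1\pm\sqrt{10/3}$, the complex projective plane carries a family of non-integrable almost Hermitian structures whose holomorphic sectional curvature is pointwise constant, positive and not constant. For every $t$, self-duality is the only local restriction on a real-analytic conformal class. In the other direction, a compact example with $J$-invariant Ricci tensor is Einstein. For the Lichnerowicz connection we classify all such examples.
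\end{abstract}
\maketitle

\section{Introduction}
An almost Hermitian manifold $(M,J,g)$ carries the line of Gauduchon connections \cite{G}
$$\na^t=t\na^c+(1-t)\na^l,\qquad t\in\mathbb R.$$
Here $\na^c$ is the Chern connection and $\na^l$ is the Lichnerowicz connection, the Hermitian part of the Levi-Civita connection $\na$. The value $t=-1$ gives the Strominger connection when $J$ is integrable. This paper is about almost Hermitian surfaces, that is, almost Hermitian manifolds of real dimension four, on which the holomorphic sectional curvature of $\na^t$ depends only on the point.

For compact Hermitian surfaces the answer is known. Balas-Gauduchon \cite{BG} and Apostolov-Davidov-Mu\v{s}karov \cite{ADM} treated the Chern connection, and \cite{ADM} also treats the Levi-Civita connection. Chen-Zheng \cite{CZ} treated the Strominger connection. The general case is due to Chen-Nie \cite{CN}.

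\begin{thm}[Chen-Nie]\label{CN}
If a compact Hermitian surface has pointwise constant holomorphic sectional curvature for $\na^t$, then it is K\"ahler, or else $t\in\{-1,3\}$ and it is an isosceles Hopf surface with an admissible metric. If the curvature is positive, the surface is K\"ahler.
\end{thm}

Recent work has kept integrability and raised the dimension. Chen-Li \cite{CL} extended the classification to locally conformally K\"ahler manifolds. Wang-Zheng \cite{WZ} proved that compact Hermitian manifolds of nonzero constant Chern holomorphic sectional curvature are K\"ahler. For curvature zero, compact threefolds are Chern flat \cite{CZ2}, while non-flat compact examples exist from dimension seven on \cite{QT}.

Chen-Nie asked instead for the classification of compact \emph{almost} Hermitian surfaces with constant or pointwise constant Gauduchon holomorphic sectional curvature. They showed that these are self-dual. The closest earlier result, due to Lejmi-Upmeier \cite{LU}, points towards rigidity.

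\begin{thm}[Lejmi-Upmeier]
A compact almost K\"ahler surface of constant Chern holomorphic sectional curvature $k$ is K\"ahler if $k\geq0$, and also if $k<0$ and its Ricci tensor is $J$-invariant.
\end{thm}

Our main result is that rigidity fails for general almost Hermitian surfaces, even in positive curvature and arbitrarily near the K\"ahler model.

\begin{thm}\label{main}
There is an infinite set of real numbers $t$, containing $1\pm\sqrt2$ and $1\pm\sqrt{10/3}$, for which the following holds. The Fubini-Study structure $(J_0,g_0)$ on $\CP^2$ lies in a real-analytic family $(J_\ep,g_\ep)$ of almost Hermitian structures such that, for all small $\ep>0$,
\begin{itemize}
\item[(i)] $g_\ep$ is conformal to $g_0$, and $J_\ep$ is not integrable;
\item[(ii)] the holomorphic sectional curvature of $\na^t$ is pointwise constant and positive, but not constant.
\end{itemize}
\end{thm}

Thus both Theorem \ref{CN} and Schur's lemma fail for compact almost Hermitian surfaces. The exceptional values of $t$ have a global origin. Our local solutions on $\mathbb C^2$ approach $J_0$ along the line at infinity like a power of the distance. The exponent depends on $t$, and the solution is smooth when it is an odd integer at least $3$. Locally no value of $t$ is exceptional.

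\begin{thm}\label{local}
Let $t\in\mathbb R$ and let $g$ be a real-analytic self-dual metric. Near any point there are a function $f$ and a non-integrable orthogonal almost complex structure $J$, inducing the given orientation, such that $(J,e^{2f}g)$ has pointwise constant holomorphic sectional curvature for $\na^t$. The solutions found depend on four functions of three variables.
\end{thm}

Rigidity returns if one keeps the Ricci condition of \cite{LU}, without assuming that the fundamental form is closed or that the curvature is constant.

\begin{thm}\label{rigid}
Let $(M,J,g)$ be a compact almost Hermitian surface with $J$-invariant Ricci tensor and pointwise constant holomorphic sectional curvature $H$ for $\na^t$. Then $g$ is Einstein. Moreover:
\begin{itemize}
\item[(i)] if $t=1\pm\sqrt2$, then $(J,g)$ is K\"ahler;
\item[(ii)] if $t\in\{0,2\}$, then $(J,g)$ is K\"ahler, or $g$ is flat and $X\mapsto\na_XJ$ has rank at most one everywhere;
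\item[(iii)] if $t\in\{1,-1,3\}$ and $H\geq0$, then $(J,g)$ is K\"ahler.
\end{itemize}
\end{thm}

All the flat structures in (ii) have $H=0$, so (ii) is a complete list for the Lichnerowicz connection. By Theorem \ref{main}, the Ricci hypothesis cannot be removed from (i).

As in \cite{CN}, we also treat the connections $D^t_s=(1-s)\na^t+s\na$ of Zhao-Zheng \cite{ZZ}. Their holomorphic sectional curvature depends on $(t,s)$ only through
\begin{equation}\label{ab}
\al=1-\frac{(1-t+ts)^2+s^2}{2},\qquad \be=\frac{1-s^2}{2}.
\end{equation}
The Gauduchon connections have $\be=\frac12$ and $\al=1-\frac12(1-t)^2$.

\begin{thm}\label{two}
Fix $\be\neq0$. There is a sequence of positive numbers $\al_m\to0$ such that the conclusion of Theorem \ref{main} holds for $D^t_s$ when $\al=\al_m$, when $\al=0$, and when $\al=-\frac23$ and $\be\neq\frac29$. If $\al=0$ and $\be<0$, then $S^3\times S^1$ has a non-integrable almost Hermitian structure on which $D^t_s$ has \emph{constant} positive holomorphic sectional curvature.
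\end{thm}

\begin{remk}
These results fall short of the full classification asked for in \cite{CN}. We do not know whether non-integrable compact examples exist for $t=\pm1$, and the Einstein case of Theorem \ref{rigid} is settled only as stated in (i)--(iii). The conjectures for the Levi-Civita and Strominger connections on Hermitian manifolds of higher dimension are not addressed.
\end{remk}

Section 2 compares the holomorphic sectional curvatures of the canonical connections. Section 3 relates pointwise constancy to self-duality. Section 4 treats conformal changes and local existence, Section 5 constructs the compact examples, and Section 6 finishes the proofs. All manifolds are connected.

\section{Canonical connections}
Let $(M,J,g)$ be an almost Hermitian surface, oriented by $J$. We identify vectors with $1$-forms, and skew endomorphisms $A$ with the $2$-forms $\ip{A\cdot}{\cdot}$. In particular $J\xi=-\xi\circ J$ for a $1$-form $\xi$. Under this identification the bundles $\Lambda^+$ and $\Lambda^-$ commute with each other, and each is a copy of the imaginary quaternions.

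Complete $J_1=J$ to a local frame $J_1,J_2,J_3=J_1J_2$ of $\Lambda^+$ by anticommuting complex structures. Let $\omega=\omega_1,\omega_2,\omega_3$ be the associated forms, so $|\omega_i|^2=2$. Write
\begin{equation}\label{frame}
\na J_1=a\otimes J_2+b\otimes J_3,\quad \na J_2=-a\otimes J_1+c\otimes J_3,\quad \na J_3=-b\otimes J_1-c\otimes J_2,
\end{equation}
and put
$$\zeta=\tfrac12(a-Jb),\qquad \nu=\tfrac12(a+Jb),\qquad v=a\wg b.$$
The integrability condition $\na_{JX}J=J\na_XJ$ is equivalent to $\nu=0$. For a symmetric $2$-tensor $B$ we write
$$[B](X)=B(X,X)+B(JX,JX).$$
Since $a=\zeta+\nu$ and $b=J\zeta-J\nu$, we have
\begin{equation}\label{v}
v=\zeta\wg J\zeta-\nu\wg J\nu+v'',\qquad v(X,JX)=[\zeta^2](X)-[\nu^2](X),
\end{equation}
where $v''=\nu\wg J\zeta-\zeta\wg J\nu$ is $J$-anti-invariant.

For a metric connection $D$ and a unit vector $X$, let $H^D(X)=\ip{R^D(X,JX)JX}{X}$. The next lemma is a real form of the comparison in \cite[Section 2]{CN}.

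\begin{lem}\label{H}
For $D=D^t_s$ we have $H^D=H^{\na}+\al[\zeta^2]-\be[\nu^2]$.
\end{lem}
\begin{proof}
Put $p=t-ts$. Then $D=\na^l-p\gamma+s\Xi$, where $\gamma=\na^l-\na^c$ and
$$\Xi=\na-\na^l=\tfrac12J\na J=\tfrac12(a\otimes J_3-b\otimes J_2).$$
The terms of $R^D$ that are linear in $\Xi$ are skew and anticommute with $J$, so they do not contribute to $H^D$. Since $[\Xi_X,\Xi_Y]=\frac12v(X,Y)J$, the term quadratic in $\Xi$ contributes $-\frac12s^2v(X,JX)$.

Each $\gamma_X$ is skew and commutes with $J$, and $\gamma_ZZ=0$ for $Z$ of type $(1,0)$; see \cite[Section 2]{CN}. With $Y=\gamma_XX$ this gives
$$\gamma_{JX}JX=Y,\qquad \gamma_XJX=-\gamma_{JX}X=JY.$$
Hence the cubic forms $\ip{\gamma_XJX}{X}$ and $\ip{\gamma_{JX}JX}{X}$ vanish identically, and so do their $\na^l$-derivatives. Polarizing the first gives $\ip{\gamma_VJX}{X}=-2\ip{JY}{V}$ for all $V$. The Chern torsion has no $(1,1)$ part, so the torsion of $\na^l$ satisfies $T^l(X,JX)=2JY$. The terms containing $\gamma$ therefore contribute
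$$-p\ip{\gamma_{2JY}JX}{X}+p^2\ip{[\gamma_X,\gamma_{JX}]JX}{X}=(4p-2p^2)|Y|^2.$$
On the other hand,
$$T^l(X,JX)=-\Xi_XJX+\Xi_{JX}X=-\zeta(X)J_2X-(J\zeta)(X)J_3X,$$
so $4|Y|^2=[\zeta^2](X)$. Altogether
$$H^D(X)=H^{\na^l}(X)+(p-\tfrac12p^2)[\zeta^2](X)-\tfrac12s^2v(X,JX).$$
Subtract the case $s=1$, $p=0$, and use \eqref{v}.
\end{proof}

\section{Self-duality}
Let $\mathcal R$ be the Riemannian curvature operator, normalized to be the identity on the unit sphere. Denote by $s_g$ the scalar curvature, by $\Ric_0$ the trace-free Ricci tensor and by $W^\pm$ the two halves of the Weyl tensor. Put $s_g^*=2\ip{\mathcal R\omega}{\omega}$. For a symmetric $2$-tensor $B$, let $B^\natural$ be its trace-free $J$-invariant part. Such tensors form a bundle of rank three.

The necessity of $W^-=0$ in the next statement is due to Chen-Nie \cite{CN}. The almost K\"ahler case is studied in \cite{LU}.

\begin{prop}\label{crit}
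The holomorphic sectional curvature of $D^t_s$ is pointwise constant if and only if
\begin{equation}\label{E}
W^-=0,\qquad \big(\tfrac12\Ric_0+\al\zeta^2-\be\nu^2\big)^\natural=0.
\end{equation}
In that case it equals $\frac1{24}(s_g+3s_g^*)+\frac12(\al|\zeta|^2-\be|\nu|^2)$.
\end{prop}
\begin{proof}
For a unit vector $X$ write $X\wg JX=\frac12(\omega+\psi)$. As $X$ varies, $\psi$ covers the sphere $|\psi|^2=2$ in $\Lambda^-$. The block decomposition of $\mathcal R$ gives
$$H^\na(X)=\tfrac1{24}(s_g+3s_g^*)+\tfrac12[\Ric_0](X)+\tfrac14\ip{W^-\psi}{\psi}.$$
Each $[B](X)$ is an affine function of $\psi$, with constant term $\frac12\operatorname{tr}B$ and linear part $[B^\natural](X)$. The last term is a harmonic quadratic in $\psi$. Now apply Lemma \ref{H} and separate the spherical harmonics.
\end{proof}

Put $\rho_i=\mathcal R\omega_i$. The $\Lambda^+$ component of $R(X,Y)$ is $-\frac12\sum\rho_i(X,Y)J_i$. Differentiating \eqref{frame} therefore gives
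\begin{equation}\label{str}
\rho_1=-dc-a\wg b,\qquad \rho_2=db-a\wg c,\qquad \rho_3=-da-b\wg c.
\end{equation}
The following integral formulas are standard. The second is a form of Sekigawa's formula \cite{Se}.

\begin{lem}\label{int}
If $M$ is compact, then
$$\int_M(s_g-s_g^*)=4\int_M(|\zeta|^2-|\nu|^2),\qquad \int_M(\rho_2\wg\rho_2+\rho_3\wg\rho_3)=2\int_Mv\wg\rho_1.$$
\end{lem}
\begin{proof}
Let $\sigma_i$ stand for either $\omega_i$ or $\rho_i$. By \eqref{frame} and the Bianchi identity,
$$d\sigma_2=-a\wg\sigma_1+c\wg\sigma_3,\qquad d\sigma_3=-b\wg\sigma_1-c\wg\sigma_2.$$
The form $b\wg\sigma_2-a\wg\sigma_3$ is globally defined. By \eqref{str} its differential is $\rho_2\wg\sigma_2+\rho_3\wg\sigma_3-2v\wg\sigma_1$. Integrate, using $\sum\ip{\rho_i}{\omega_i}=s_g/2$ and $\ip v\omega=|\zeta|^2-|\nu|^2$.
\end{proof}

\section{Conformal changes and local solutions}
\begin{lem}\label{conf}
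Let $\wtl H^D$ be the holomorphic sectional curvature of $D^t_s$ for $(J,e^{2f}g)$. On $g$-unit vectors,
$$e^{2f}\wtl H^D=H^\na-|df|^2+\big[df^2-\na df+\al(\zeta+J_3df)^2-\be\nu^2\big].$$
\end{lem}
\begin{proof}
The new Levi-Civita connection acts on endomorphisms as $\na_X+[A_X,\cdot\,]$, where $A_XY=df(Y)X-\ip XY\na f$. The $\Lambda^+$ component of $A_X$ is $\frac12\sum(J_idf)(X)J_i$. Hence $a$ and $b$ become $a+J_3df$ and $b-J_2df$. So $\zeta$ becomes $\zeta+J_3df$, and $\nu$ is unchanged. Combine this with Lemma \ref{H} and the usual conformal change of sectional curvature.
\end{proof}

\begin{prop}\label{CK}
Theorem \ref{local} holds for every $D^t_s$ with $\be\neq0$.
\end{prop}
\begin{proof}
Self-duality is conformally invariant. By Proposition \ref{crit} and Lemma \ref{conf}, we must solve
$$\mathcal E=\big(\tfrac12\Ric_0+df^2-\na df+\al(\zeta+J_3df)^2-\be\nu^2\big)^\natural=0.$$
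These are three equations for $f$ and the two local components of $J$. They have order two in $f$ and order one in $J$.

Take normal coordinates $x_1,\dots,x_4$ at the given point. At that point choose $J$, and set $e^1=dx_1$, $e^2=Je^1$, $e^3=J_2e^1$. Choose the first derivatives there so that $df=0$, $\zeta=0$ and $\nu=e^3$. Then choose $\na df$ so that $\mathcal E=0$ at the point.

Now vary $\partial_1^2f$ by $\kappa$, and vary $\partial_1J$ so that $(a,b)$ changes by $(\lambda e^1,\mu e^1)$. To first order, $\mathcal E$ changes by
$$-\big(\kappa\,(e^1)^2+\be(\lambda e^1+\mu e^2)e^3\big)^\natural.$$
This is an isomorphism in $(\kappa,\lambda,\mu)$. So near the chosen jet, $\mathcal E=0$ can be solved analytically for $\partial_1^2f$ and $\partial_1J$. The Cauchy-Kovalevskaya theorem gives a solution for all analytic data $(f,\partial_1f,J)$ on $\{x_1=0\}$ near that jet. These data are four functions of three variables. Since $\nu\neq0$ at the point, $J$ is not integrable.
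\end{proof}

\section{The complex projective plane}
Let $g_0$ be the Fubini-Study metric of holomorphic sectional curvature $4$, and write $I_1=J_0$. On the affine chart $\mathbb C^2$ let $r$ be the distance from the origin, so that $\cos^2r=(1+|z|^2)^{-1}$. Put
$$\tau=3\log\cos r,\qquad \Omega=e^{\tau}dz_1\wg dz_2.$$
The real and imaginary parts of $\Omega$ define orthogonal almost complex structures $I_2$ and $I_3=I_1I_2$.

The norm of the holomorphic form $dz_1\wg dz_2$ is a constant times $e^{-\tau}$. Hence $\na\Omega=(d\tau-2\partial\tau)\otimes\Omega$, and so
\begin{equation}\label{nI}
\na I_2=I_1d\tau\otimes I_3.
\end{equation}
The distance spheres have principal curvatures $\cot r$, $\cot r$ and $\cot r-\tan r$. Since $d\tau=-3\tan r\,dr$, it follows that
\begin{equation}\label{hess}
\na d\tau=-3g_0-\tfrac13\big(d\tau^2-(I_1d\tau)^2\big),\qquad |d\tau|^2=9|z|^2.
\end{equation}

We look for solutions of the form
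\begin{equation}\label{ansatz}
g=e^{2f}g_0,\qquad J=\cos\vt\,I_1+\sin\vt\,I_2,
\end{equation}
where $f$ and $\vt\in(0,\frac\pi2)$ are functions of $\tau$. A dot will denote $d/d\tau$. Define $S$, $q$ and $x$ by
\begin{equation}\label{vars}
S=\sin^2\vt,\qquad \dot f=qS,\qquad \dot\vt=x\sin\vt\cos\vt.
\end{equation}
It turns out that $\tau$ drops out of the equations, which become an autonomous system in the plane.

\begin{lem}\label{ode}
The structure \eqref{ansatz} is not integrable. It has pointwise constant holomorphic sectional curvature for $D^t_s$ provided that
\begin{gather}
\al(x+1)(1+2q)+\be(x-1)=\tfrac43q,\label{e1}\\
\dot q=(1-S)\Big(\frac{\al(x+1)^2-\be(x-1)^2}4-2qx\Big)+S\Big(q^2+\frac{2q}3-\frac{\al(1+2q)^2-\be}4\Big).\label{e2}
\end{gather}
In that case
\begin{equation}\label{value}
e^{2f}H^D=4+(6q-3)S+9|z|^2S^2\Big(\frac{\al(1+2q)^2-\be}4-\frac q3-q^2\Big).
\end{equation}
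\end{lem}
\begin{proof}
Take $J_2=-\sin\vt\,I_1+\cos\vt\,I_2$ and $J_3=I_3$. Put $U=d\tau$, $V=J_3d\tau$ and $P=\dot f$. Since $I_1=\cos\vt\,J-\sin\vt\,J_2$, we have
\begin{equation}\label{JI}
-JI_1d\tau=\cos\vt\,U+\sin\vt\,V.
\end{equation}
By \eqref{nI}, $a=\dot\vt\,U$ and $b=\sin\vt\,I_1d\tau$. Therefore
\begin{align*}
2(\zeta+J_3df)&=(x+1)\sin\vt\cos\vt\,U+(1+2q)S\,V,\\
2\nu&=(x-1)\sin\vt\cos\vt\,U-S\,V.
\end{align*}
In particular $\nu\neq0$ away from the origin.

For $g_0$, the $J$-invariant planes have sectional curvature $1+3\cos^2\vt=4-3S$. We use \eqref{hess}, \eqref{JI} and the identity $[\xi^2]=[(J\xi)^2]$ to get
$$[\na df]=-6P+(\dot P-\tfrac13P)[U^2]+\tfrac13P\,[(\cos\vt\,U+\sin\vt\,V)^2].$$
Lemma \ref{conf} now gives
$$e^{2f}H^D=4-3S+6P-P^2|d\tau|^2+C_1[U^2]+2C_2[UV]+C_3[V^2],$$
where
\begin{align*}
C_1&=P^2-\dot P+\tfrac13PS+\tfrac14S(1-S)\big(\al(x+1)^2-\be(x-1)^2\big),\\
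C_2&=\tfrac14S\sin\vt\cos\vt\,\big(\al(x+1)(1+2q)+\be(x-1)-\tfrac43q\big),\\
C_3&=-\tfrac13PS+\tfrac14S^2\big(\al(1+2q)^2-\be\big).
\end{align*}
The forms $U,JU,V,JV$ are orthogonal and have the same length, so $[U^2]+[V^2]=|d\tau|^2$ on unit vectors. Hence $H^D$ is pointwise constant if $C_2=0$ and $C_1=C_3$. The first condition is \eqref{e1}. As $\dot P=\dot qS+2qxS(1-S)$, the second is \eqref{e2}. Substituting gives \eqref{value}.
\end{proof}

Where $\Delta(q)=\al(1+2q)+\be$ is nonzero, \eqref{e1} determines $x$:
$$x(q)=\frac{\frac43q-\al(1+2q)+\be}{\Delta(q)}.$$
Then \eqref{vars} and \eqref{e2} become
\begin{equation}\label{sys}
\dot S=2x(q)S(1-S),\qquad \dot q=(1-S)G(q)+SF(q),
\end{equation}
where $G$ and $F$ are the two expressions in parentheses in \eqref{e2}, with $x=x(q)$. The line at infinity corresponds to $\tau\to-\infty$.

\begin{prop}\label{saddle}
Suppose that $q_0$ satisfies
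$$\Delta(q_0)\neq0,\qquad G(q_0)=0,\qquad G'(q_0)<0,$$
and that $x_0=x(q_0)$ equals $m/3$ for an odd integer $m\geq3$. Suppose also that $6q_0-4q_0/x_0\neq3$. Then the conclusion of Theorem \ref{main} holds for $D^t_s$.
\end{prop}
\begin{proof}
The point $(S,q)=(0,q_0)$ is a saddle of the analytic system \eqref{sys}, with eigenvalues $2x_0>0$ and $G'(q_0)<0$. Its stable direction is the $q$-axis. So its unstable manifold is an analytic graph $q=Q(S)$ near $S=0$.

On this graph $\dot S=2x_0S+O(S^2)$. An analytic vector field on a line can be linearized analytically at a simple zero. Hence there is an analytic function $\Psi(w)=w+O(w^2)$ such that $S=\Psi(w)$ is a solution whenever $\dot w=2x_0w$. We take
$$w=\ep^2e^{2x_0\tau}=\ep^2(1+|z|^2)^{-m}.$$
This function is real-analytic on all of $\CP^2$, and $0\leq w\leq\ep^2$. For small $\ep$ put
$$f=\int_0^w\frac{Q(\Psi(y))\Psi(y)}{2x_0y}\,dy,\qquad 
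J_\ep=\sqrt{1-\Psi(w)}\,I_1+\ep\sqrt{\Psi(w)/w}\;e^{x_0\tau}I_2,\qquad g_\ep=e^{2f}g_0.$$
The function $f$ and the two square roots are analytic in $w$. The form of $e^{x_0\tau}I_2$ is the real part of $e^{x_0\tau}\Omega$. In the chart $u_1=1/z_1$, $u_2=z_2/z_1$,
\begin{equation}\label{ext}
e^{x_0\tau}\Omega=\frac{dz_1\wg dz_2}{(1+|z|^2)^{(m+3)/2}}
=-\frac{\bar u_1^3\,|u_1|^{m-3}\,du_1\wg du_2}{(1+|u_1|^2+|u_2|^2)^{(m+3)/2}}.
\end{equation}
This is real-analytic because $m-3$ is even and nonnegative. The third chart is the same by symmetry. Thus $(J_\ep,g_\ep)$ is a real-analytic family of almost Hermitian structures on $\CP^2$, equal to $(J_0,g_0)$ at $\ep=0$.

Let $\ep>0$. On $\mathbb C^2$ the structure has the form \eqref{ansatz} and solves \eqref{e1} and \eqref{e2}. By Lemma \ref{ode} and continuity, it is non-integrable and has pointwise constant $H^D$ on $\CP^2$. As $\ep\to0$, $H^D$ tends to $4$ uniformly, so it is positive for small $\ep$.

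Finally, $|z|^2S^2\to0$ at infinity, so \eqref{value} gives $H^D=4$ on the line at infinity. Since $f=q_0w/(2x_0)+O(w^2)$, the value at the origin is
$$4+(6q_0-3-4q_0/x_0)\ep^2+O(\ep^4).$$
Hence $H^D$ is not constant for small $\ep>0$.
\end{proof}

\begin{lem}\label{param}
Let $\be\neq0$. The hypotheses of Proposition \ref{saddle} hold in each of the following cases:
\begin{itemize}
\item[(i)] $\al=0$;
\item[(ii)] $\al=-\frac23$ and $\be\neq\frac29$;
\item[(iii)] $\al=\al_m$, for a sequence with $m\al_m\to14$ indexed by the large odd integers $m$.
\end{itemize}
\end{lem}
\begin{proof}
Differentiation gives
\begin{equation}\label{Gp}
G'=x'\Big(\frac{\al(x+1)-\be(x-1)}2-2q\Big)-2x,\qquad x'=\frac{\frac43-2\al(x+1)}{\Delta}.
\end{equation}
In cases (i) and (ii) take $q_0=\al/2$. Then $\Delta(q_0)$ equals $\be$ and $\be-\frac29$ respectively, and \eqref{e1} holds with $x=1$. So $m=3$, $G(q_0)=\al-2q_0=0$ and $G'(q_0)=-2$. Also $6q_0-4q_0=\al\neq3$.

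For (iii), regard $x$ as a large parameter and put $A=\al(x+1)$. The condition $G=0$ reads
$$q=\frac{A(x+1)-\be(x-1)^2}{8x}.$$
With this value of $q$, equation \eqref{e1} is equivalent to
$$3(x+1)A^2+\big(10x-2-3\be(x-1)^2\big)A+\be(x-1)(14x-2)=0.$$
After division by $x^2$, the left side is a polynomial in $A$ and $1/x$. At $1/x=0$ it equals $\be(14-3A)$. By the implicit function theorem there is a continuous root $A(x)$ tending to $\frac{14}3$ as $x\to\infty$. Along this root,
$$\frac qx\to-\frac\be8,\qquad \Delta\to-\frac\be6,\qquad x'\to\frac{48}\be,\qquad \frac{G'}x\to-14,$$
where the last two limits follow from \eqref{Gp}. Moreover $|6q-4q/x|\to\infty$. So all the hypotheses hold for $x=m/3$ and $\al_m=A(x)/(x+1)$, when $m$ is odd and large.
\end{proof}

\begin{remk}
The same construction works for every large real $m$, and \eqref{ext} is then of class $C^k$ for all integers $k<m$. So for each $k$, examples of class $C^k$ exist for all sufficiently small $\al>0$. On the Gauduchon line these values fill two open intervals.
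\end{remk}

We end this section with two simpler constructions. Flat structures of the first kind go back to Tricerri-Vanhecke \cite{TV}.

\begin{prop}\label{easy}
\begin{itemize}
\item[(i)] If $\al=\be$, $g$ is flat and $X\mapsto\na_XJ$ has rank at most one, then $H^D=0$.
\item[(ii)] If $\al=0$ and $\be<0$, a product metric on $S^3\times S^1$ has a non-integrable orthogonal $J$ with $H^D=1$.
\end{itemize}
\end{prop}
\begin{proof}
In (i) we have $v=0$, so the claim follows from \eqref{v} and Lemma \ref{H}. An example is $J=\cos h\,I_1+\sin h\,I_2$ on a flat hyperk\"ahler torus, with $h$ any smooth function.

For (ii), let $I_1,I_2,I_3$ be the standard hypercomplex structure on $S^3\times\mathbb R$, where $S^3$ is the unit sphere and $y$ is the coordinate on $\mathbb R$. Put $J=\cos(ky)I_1+\sin(ky)I_2$. Constant combinations of the $I_i$ are integrable, so only the derivative of the coefficients contributes to $\nu$. Thus $\nu=\frac k2dy$. Since $H^\na=1-[dy^2]$, Lemma \ref{H} gives
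$$H^D=1-(1+\tfrac14\be k^2)[dy^2].$$
Choose $k^2=-4/\be$ and take $y$ modulo $2\pi/k$.
\end{proof}

\section{Proof of the theorems}
Theorem \ref{two} follows from Proposition \ref{saddle}, Lemma \ref{param} and Proposition \ref{easy}(ii). Taking $\be=\frac12$ and $t=1\pm\sqrt{2-2\al}$ gives Theorem \ref{main}. Theorem \ref{local} is the case $s=0$ of Proposition \ref{CK}.

It remains to prove Theorem \ref{rigid}. The main step does not involve the holomorphic sectional curvature. Twistor forms, the opposite orientation and Seiberg-Witten theory have been used in related ways by Pontecorvo \cite{Pon} and by Apostolov-Dr\u{a}ghici-Kotschick \cite{ADK}. The additional point here is to show that the Lee form is exact.

\begin{prop}\label{key}
A compact self-dual almost Hermitian surface with $J$-invariant Ricci tensor is either Einstein or conformal to a K\"ahler surface with the same $J$.
\end{prop}
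\begin{proof}
Write $\Ric_0=J\vp$ with $\vp\in\Lambda^-$, and assume $\vp\not\equiv0$. Let $e_i$ be an orthonormal frame, and let $\psi_1,\psi_2,\psi_3=\psi_1\psi_2$ be a quaternionic frame of $\Lambda^-$. The Lee form is defined by $d\omega=\theta\wg\omega$, or equivalently by $\sum(\na_iJ)e_i=J\theta$. Put $\wtl\na=\na+\theta$ and $Y=\frac1{12}J\na s_g$.

\medskip
\emph{Step 1: a twistor equation.} Since $W^-=0$, the second Bianchi identity says that the anti-self-dual part of the Cotton tensor vanishes. Together with the contracted Bianchi identity, this gives, for all $\psi\in\Lambda^-$,
$$\sum_i(\na_i\Ric_0)\psi e_i=-\tfrac1{12}\psi\na s_g,\qquad \sum_i(\na_i\Ric_0)e_i=\tfrac14\na s_g.$$
As $\na_iJ$ commutes with $\Lambda^-$, these equations become
$$\sum_i(\wtl\na_i\vp)\psi e_i=\psi Y,\qquad \sum_i(\wtl\na_i\vp)e_i=-3Y.$$
Write $\wtl\na_X\vp=\sum_j\ip{Y_j}X\psi_j$. The equations then read $\sum_j\psi_j\psi Y_j=\psi Y$ and $\sum_j\psi_jY_j=-3Y$. Taking $\psi=\psi_k$ in the first and using the second gives $Y_k=\psi_kY$. Thus
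\begin{equation}\label{tw}
\wtl\na_X\vp=\sum_j\ip{\psi_jY}X\psi_j.
\end{equation}

\emph{Step 2: $\theta$ is closed.} Differentiate \eqref{tw}, skew-symmetrize, and contract with $A\in\Lambda^2$. With $\Theta(A)=\sum_id\theta(e_i,Ae_i)$ we get
\begin{equation}\label{curv}
-2[\mathcal RA,\vp]+\Theta(A)\vp=2\sum_{i,j}\ip{\psi_j\wtl\na_iY}{Ae_i}\psi_j.
\end{equation}
Take $A=\psi_k$, so that $[\mathcal RA,\vp]=\frac{s_g}{12}[\psi_k,\vp]$. View both sides as $3\times3$ matrices in $(k,j)$. The symmetric part on the right is $2\operatorname{tr}(\wtl\na Y)$ times the identity. On the left it is the symmetric product of $\Theta|_{\Lambda^-}$ and $\vp$, which has rank at most two. So both vanish. Hence $\operatorname{tr}\wtl\na Y=0$, and $(d\theta)^-=0$ wherever $\vp\neq0$.

The skew parts express the $\Lambda^-$ component of $\wtl\na Y$ linearly in $\vp$. By \eqref{tw}, this component determines $\sum_i\wtl\na_i\wtl\na_i\vp$. So $|\na^*\na\vp|\leq C(|\vp|+|\na\vp|)$, and unique continuation \cite{Ar} shows that $\{\vp\neq0\}$ is dense. Therefore $d\theta$ is self-dual. As it is exact and $M$ is compact, $d\theta=0$.

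Now take $A\in\Lambda^+$ in \eqref{curv}. The $\Lambda^-$ component of $\mathcal RA$ is a multiple of $\vp$, so the left side vanishes. The products $\psi_jA$ span the trace-free symmetric endomorphisms. Hence $\wtl\na Y$ is skew. Writing $\theta=du$ locally, we conclude that $K=e^uY$ is a Killing field.

\medskip
\emph{Step 3: $\theta$ is exact.} If $s_g$ is constant, then $e^u\vp$ is parallel by \eqref{tw}, and $\theta=-d\log|\vp|$.

Suppose that $s_g$ is not constant. Its critical set is the zero set of the local Killing fields $K$. Along this set $\na K=\frac1{12}e^uJ\circ\na ds_g$. Since $\na K$ is skew, $\na ds_g$ commutes with $J$. The zero set of a Killing field is a submanifold with tangent space $\ker\na K$. So $s_g$ is a Morse-Bott function with even indices.

As in the usual argument for moment maps, $M$ is then built from a neighborhood of the local minima by attaching cells of dimension at least two. Hence the set $\Sigma$ of local minima is connected, and $H^1(M;\mathbb R)\to H^1(\Sigma;\mathbb R)$ is injective. The tensor $\na K$ is nonzero and parallel along the zeros of $K$. So $e^u|\na ds_g|$ is a nonzero local constant on $\Sigma$. Thus $\theta|_\Sigma$ is exact, and so is $\theta$.

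\medskip
\emph{Step 4: conclusion.} Now $u$ is global, and $\omega'=e^{-u}\omega$ is a self-dual symplectic form. The section $\vp'=e^u\vp$ is a twistor form, that is, it solves \eqref{tw} with $\theta=0$ for some vector field $Y$. This condition is conformally invariant: $e^h\vp'$ is a twistor form for $e^{2h}g$. For a twistor form on any self-dual manifold, the skew part of \eqref{curv} gives
\begin{equation}\label{W}
\na^*\na\vp'=\tfrac16s_g\vp'.
\end{equation}
We also use the signature formula $12\pi^2(b^+-b^-)=\int|W^+|^2$, and the Weitzenb\"ock formula $\Delta=\na^*\na-2W^\pm+\frac13s_g$ on $\Lambda^\pm$; see \cite{Be}.

Suppose first that $s_g$ is not constant. Then $\iota_K\omega'=-\frac1{12}ds_g$, so the closure of the flow of $K$ is a torus that preserves $\omega'$ and fixes $\Sigma$. Its circle subgroups are Hamiltonian, because $H^1(M;\mathbb R)$ injects into $H^1(\Sigma;\mathbb R)$. A compact symplectic $4$-manifold with a nontrivial Hamiltonian circle action is obtained from $\CP^2$ or a ruled surface by blowing up \cite{Ka}. So $b^+=1$, and $M=\CP^2$ if $b^-=0$.

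Choose a conformal metric $\hat g$ whose scalar curvature is positive, zero or negative everywhere. The negative case is excluded by \eqref{W}. In the positive case the Weitzenb\"ock formula gives $b^-=0$. By Poon's theorem \cite{Po}, a self-dual metric of positive scalar curvature on $\CP^2$ is conformal to the Fubini-Study metric. The harmonic form $\omega'$ is then a multiple of its K\"ahler form, as required. In the zero case \eqref{W} gives a parallel section of $\Lambda^-$, so $b^-\geq1=b^+$ and $W^+=0$. Then $\omega'$ is $\hat g$-parallel by the Weitzenb\"ock formula, as required.

Suppose next that $s_g$ is constant. Then $\vp'$ is parallel, and $s_g=0$ by \eqref{W}. So $g$ is a scalar-flat K\"ahler metric for the opposite orientation, and it is not Ricci-flat. Such a surface is rational or ruled \cite{Y}. If $b^+>b^-$, it is not minimal. Then, in the orientation of $J$, we have $M=\CP^2\#N$ with $b^+(N)=b^+-1\geq b^-\geq1$. The Seiberg-Witten invariants of a connected sum vanish when both summands have $b^+>0$ \cite{Wi}. But they do not vanish on a symplectic manifold with $b^+>1$ \cite{Ta}. Hence $b^+=b^-$ and $W^+=0$. Again $\omega'$ is parallel.
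\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Proposition \ref{crit}, $g$ is self-dual. Suppose that it is not Einstein. By Proposition \ref{key}, $(M,J)$ is a complex surface that admits a K\"ahler metric, so it is not a Hopf surface. Theorem \ref{CN} shows that $g$ is K\"ahler. It then has constant holomorphic sectional curvature and is Einstein, a contradiction.

So $g$ is Einstein, and the forms $\rho_i$ are self-dual. By \eqref{E}, the Hermitian form $\al[\zeta^2]-\frac12[\nu^2]$ is a multiple of the metric. Each of $[\zeta^2]$ and $[\nu^2]$ is nonnegative of complex rank at most one. Hence
\begin{equation}\label{al}
2\al[\zeta^2]=[\nu^2]\qquad\text{if }\al\geq0.
\end{equation}

(i) Here $\al=0$, so $\nu=0$ and Theorem \ref{CN} applies.

(ii) Here $\al=\frac12$, so $v=v''$ by \eqref{v} and \eqref{al}. A self-dual decomposable form vanishes, so $v=0$. Thus $X\mapsto\na_XJ$ has rank at most one. Suppose that $g$ is not flat and that the open set $\mathcal U=\{\na J\neq0\}$ is not empty.

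Locally on $\mathcal U$, choose the frame so that $b=0$. By \eqref{str}, the forms $da$, $dc$ and $a\wg c$ are self-dual. So $a\wg c=0$ and $c=\mu a$ for a function $\mu$. The form $d\mu\wg a=dc-\mu\,da$ is self-dual, so it vanishes too. Therefore
$$\rho_1=-\mu\,da,\qquad \rho_2=0,\qquad \rho_3=-da,\qquad d\mu\wg da=0.$$
Einstein metrics are real-analytic and $\mathcal R|_{\Lambda^+}\not\equiv0$, so $da\neq0$ on a dense subset of $\mathcal U$. There $da$ is nondegenerate, and hence $d\mu=0$. By \eqref{frame}, $\mu J+J_3$ is parallel.

By analyticity this parallel section extends to the universal cover, where it spans the image of $\mathcal R|_{\Lambda^+}$. So $M$, or a double cover of it, has a parallel complex structure $I\in\Lambda^+$. It is K\"ahler-Einstein with $s_g\neq0$, so $c_1(I)^2>0$. The function $\ip JI$ has zero differential both on $\mathcal U$ and off $\mathcal U$. Hence it is constant, and $J\neq\pm I$ everywhere. The component of $J$ orthogonal to $I$ now trivializes the canonical bundle of $I$, a contradiction.

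(iii) Here $\al=\pm1$, and in both cases $|\nu|^2=2|\zeta|^2$. If $\al=1$, then $\nu$ lies in the span of $\zeta$ and $J\zeta$. If $\al=-1$, it is orthogonal to that span. By \eqref{v} and Proposition \ref{crit},
\begin{align*}
\al=1:&\qquad v''=0, & H&=\tfrac1{24}(s_g+3s_g^*),\\
\al=-1:&\qquad |v''|^2=4|\zeta|^4, & H&=\tfrac1{24}(s_g+3s_g^*)-|\zeta|^2.
\end{align*}
Lemma \ref{int} gives $\int(s_g-s_g^*)=-4\int|\zeta|^2$. It is therefore enough to show that $s_g^*\leq s_g$, for then $\zeta=\nu=0$.

If $s_g>0$, then $g$ is a round or a Fubini-Study metric by the theorem of Hitchin and Friedrich-Kurke \cite[13.30]{Be}. In both cases $\mathcal R|_{\Lambda^+}\geq0$, so $s_g^*\leq s_g$.

If $s_g\leq0$, then $H\geq0$ implies $|v''|^2\leq\frac12s_g^*|\zeta|^2$ for both values of $\al$. Write $\rho_1=\frac14s_g^*\omega+\rho''$ with $\rho''\perp\omega$. Since $\mathcal R|_{\Lambda^+}$ is symmetric with trace $s_g/4$,
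$$|\rho_2|^2+|\rho_3|^2\geq|\rho''|^2+\tfrac1{16}(s_g-s_g^*)^2.$$
On the other hand,
$$2\ip v{\rho_1}=-\tfrac12s_g^*|\zeta|^2+2\ip{v''}{\rho''}\leq|\rho''|^2.$$
The second formula of Lemma \ref{int} now gives $s_g=s_g^*$. This completes the proof.
\end{proof}

\end{document}
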